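\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\bigO}{\mathcal O}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Yang's pairing bound for arbitrary permutation symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Yang's bound on the largest eigenvalue of the two-particle density
matrix from fermions to $N$ particles with the symmetry of an arbitrary Young
diagram $\nu$. The supremum of this eigenvalue, over all states and all
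dimensions, differs from $\frac12\max\{N,\nu_1^2\}$ by at most $\nu_1/2$. We
find it exactly when all rows or all columns of $\nu$ are even, and for a
large class of wide diagrams. For fermions with $r$ internal states we obtain
the analogue of Yang's sharp finite-dimensional bound for the density matrix
in which the internal states are traced out. The precise statements are
Theorem \ref{thm:main} and Corollaries \ref{cor:fermions},
\ref{cor:free}.

The proof writes the semigroup of the pair operator as an average over
products of real or quaternion random matrices. The Young diagram then enters
only through a monomial in the singular values, and all diagrams can be
compared with rectangular ones.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

This paper concerns $N\ge2$ particles with one-particle space $V=\C^M$. Under
permutations of the particles the state space decomposes as
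\begin{equation}\label{SW}
   V^{\otimes N}=\bigoplus_\nu\mathcal H_\nu .
\end{equation}
Here $\nu=(\nu_1\ge\nu_2\ge\cdots)$ runs over the Young diagrams with $N$
boxes and at most $M$ rows, and $\mathcal H_\nu$ is the isotypic component of
type $\nu$. Bosons correspond to a single row and fermions to a single
column. The other diagrams describe the spatial wave functions of particles
with internal states.

For a unit vector $B\in V\otimes V$ let $P_B$ be the orthogonal projection
onto $B$, and let $P_B^{(ij)}$ denote $P_B$ acting on the factors $i$ and $j$
of $V^{\otimes N}$. The two-particle density matrix $\gamma_\psi$ of a unit
vector $\psi\in V^{\otimes N}$ is defined by
\begin{equation}\label{defH}
   \langle B,\gamma_\psi B\rangle=\langle\psi,H_B\psi\rangle,
   \qquad H_B:=\frac12\sum_{i\ne j}P_B^{(ij)} .
\end{equation}
It has trace $\binom N2$ and commutes with the flip $F$ of $V\otimes V$. Its
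eigenvectors can therefore be chosen with $FB=\eps B$, where $\eps=1$ or
$\eps=-1$. We call these the \emph{orthogonal} and the \emph{symplectic}
case. The quantities to be determined are
\begin{align}
  \lambda_\eps(\nu,M)&:=\max\{\langle\psi,H_B\psi\rangle:\
    \psi\in\mathcal H_\nu,\ FB=\eps B,\ \|\psi\|=\|B\|=1\},\label{deflam}\\
  \lambda(\nu)&:=\sup_M\ \max_{\eps=\pm1}\lambda_\eps(\nu,M).\notag
\end{align}
Thus $\lambda(\nu)$ is the supremum of the number of pairs that can occupy
one pair state, given the symmetry $\nu$.

The size of this eigenvalue is the usual measure of pair condensation
\cite{Yang}, in analogy with the criterion of Penrose and Onsager \cite{PO}
for single particles. For bosons it can be as large as $\binom N2$. For
fermions, with $N$ and $M$ even, Yang \cite{Yang} proved that its maximum is
\begin{equation}\label{yang}
    \frac{N(M-N+2)}{2M};
\end{equation}
see also Sasaki \cite{Sasaki} and Coleman \cite{Coleman}. More recent work on
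fermions includes Hilbert--Schmidt bounds \cite{Christiansen} and the leading
order of the largest eigenvalue of the higher density matrices
\cite{deFinetti}. For a general diagram the \emph{one}-particle problem has
been treated by Altunbulak and Klyachko \cite{AK} and by Reuvers
\cite{Reuvers}. The largest occupation number of an orbital is $\nu_1$. We are
not aware of an earlier analogue of \eqref{yang} for general diagrams.

The new feature of the general case is that two mechanisms compete. One can
put $\nu_1$ particles into one orbital, which gives about $\nu_1^2/2$ pairs.
One can also follow Yang and spread the pair state over many orbitals, which
gives about $N/2$ pairs. A pair state that combines the two might be expected
to do better than either. Our main result shows that it cannot, apart from
parity effects.

For a positive integer $r$ with $N\le rM$ set
\begin{equation}\label{defL}
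  L_\eps(r,N,M):=\frac12\max\Big\{r(r-\eps),\
       \frac NM\Big(M-\frac Nr+r-\eps\Big)\Big\}.
\end{equation}
The second entry equals $(1-x)N+x\,r(r-\eps)$ with $x=N/(rM)\le1$, so that
\begin{equation}\label{Lfree}
   L_\eps(r,N,M)\le\tfrac12\max\{r(r-\eps),N\}.
\end{equation}

\begin{theorem}\label{thm:main} {\bf (all diagrams).}
Let $\nu$ be a Young diagram with $N$ boxes and at most $M$ rows, and let $r$
be an integer.

\smallskip\noindent
(i) The orthogonal case: if $r\ge\nu_1$, then
\[
    \lambda_{1}(\nu,M)\le L_{1}(r,N,M).
\]

\smallskip\noindent
(ii) The symplectic case: if $r\ge\frac12(\nu_1+\nu_2)$ and $M$ is even, then
\[
    \lambda_{-1}(\nu,M)\le L_{-1}(r,N,M).
\]

\smallskip\noindent
For the rectangle with $\ell$ rows of length $r$, equality holds in (i) if $r$
is even, and in (ii) if $\ell$ is even.
\end{theorem}

Since $\lambda_\eps(\nu,M)$ is nondecreasing in $M$, part (ii) applies to odd
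$M$ after replacing $M$ by $M+1$ on the right.

We give two consequences. The first concerns fermions with $r$ internal
states, for instance electrons with $r=2$. For a unit vector
$\Psi\in\bigwedge^N(V\otimes\C^r)$ the \emph{spatial} two-particle density
matrix is defined by
$\langle B,\gamma_\Psi B\rangle=\langle\Psi,(H_B\otimes I)\Psi\rangle$. It is
the partial trace of the full two-particle density matrix over the internal
states. This trace is a sum over as many as $r(r+1)/2$ pair channels, and an
application of \eqref{yang} to each channel loses that factor.

\begin{corollary}\label{cor:fermions} {\bf ($r$-component fermions).}
Let $M$ be even and $2\le N\le rM$. For every unit vector
$\Psi\in\bigwedge^N(\C^M\otimes\C^r)$,
\begin{equation}\label{fermionbound}
   \|\gamma_\Psi\|\le\max\Big\{\frac{r(r+1)}2,\
        \frac{N}{2M}\Big(M-\frac Nr+r+1\Big)\Big\}.
\end{equation}
The bound is attained if $N/r$ is an even integer, and also if
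$2r\le N\le r(r+1)$.
\end{corollary}

For $r=1$ this is \eqref{yang}, with the same parity conditions. For every $r$
the bound is at most $N/2$ as soon as $N\ge r(r+1)$.

The second consequence concerns $\lambda(\nu)$. Denote the column lengths of
$\nu$ by $\nu_j'$, and put
\begin{align}
  \kappa(\nu)&:=\tfrac12\max\{\nu_1(\nu_1-1),\ \nu_2(\nu_1+1)\},
     \label{defkappa}\\
  p(\nu)&:=\max\Big\{\sum_i\lfloor\nu_i/2\rfloor,\
                      \sum_j\lfloor\nu'_j/2\rfloor\Big\}.\label{defp}
\end{align}
These are the numbers of pairs produced by the two mechanisms above.

\begin{corollary}\label{cor:free} {\bf (unrestricted dimension).}
For every Young diagram $\nu$ with $N\ge2$ boxes,
\begin{equation}\label{asympt}
    \big|\,2\lambda(\nu)-\max\{N,\nu_1^2\}\,\big|\le\nu_1 .
\end{equation}
If $\nu_2\ne\nu_1-1$, then
\begin{equation}\label{twosided}
   \max\{\kappa(\nu),p(\nu)\}\le\lambda(\nu)\le\max\{\kappa(\nu),N/2\}.
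\end{equation}
In particular:
\begin{itemize}
\item[(a)] if all rows or all columns of $\nu$ have even length, then
  $\lambda(\nu)=\max\{\kappa(\nu),N/2\}$;
\item[(b)] if $\nu_2\neq\nu_1-1$ and $N\le2\kappa(\nu)$, then
  $\lambda(\nu)=\kappa(\nu)$.
\end{itemize}
\end{corollary}

By \eqref{asympt},
$\lambda(\nu)=\frac12\max\{N,\nu_1^2\}\,(1+\bigO(N^{-1/2}))$ uniformly over
all diagrams. The change from fermionic to bosonic behavior takes place at
$\nu_1=\sqrt N$, whatever the shape of the remaining rows.

\begin{remark}\label{rem:scope}
We do not obtain the exact value of $\lambda(\nu)$ for every diagram. In
general it is determined only up to the error in \eqref{asympt}. The obvious
guess $\lambda(\nu)=\max\{\kappa(\nu),p(\nu)\}$ is false, as we show in
Subsection \ref{sec5.3}. Yang's conjecture on density matrices of order three
and higher (see \cite{deFinetti}) is not addressed here.
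\end{remark}

Several ingredients of the proof have precedents. Writing an attractive pair
interaction as an average over random one-particle operators is the auxiliary
field method of Stratonovich and Hubbard \cite{Hubbard}. Lee \cite{Lee}
combined it with H\"older's inequality to compare ground state energies of
multicomponent fermions. The relation between moments of random matrix
products and operators on tensor powers underlies the replica method, see e.g.
\cite{Bouchaud}, and the computation of volume growth in Section \ref{sec3} is
an anisotropic version, for moments, of that of Newman \cite{Newman}.
Comparisons between symmetry types in the dominance order go back to Lieb and
Mattis \cite{LM}.

The paper is organized as follows. In Section \ref{sec2} we represent
$e^{TH_B}$ by random matrices and reduce the problem to the growth of volumes
under their products. This growth is estimated in Section \ref{sec3}. Section
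\ref{sec4} provides the trial states for the lower bounds, and Section
\ref{sec5} contains the proofs of the results stated above.

\medskip\noindent
{\bf Notational remark.} We write $\|\cdot\|$ for the norm of a vector and for
the operator norm, and $\|\cdot\|_2$ for the Hilbert--Schmidt norm. A tensor
$\sum B_{ab}\,e_a\otimes e_b$ is identified with the matrix $(B_{ab})$. For a
matrix $X$ we put $d\pi(X)=\sum_{i=1}^NX^{(i)}$ on $V^{\otimes N}$.

\section{A random matrix representation}\label{sec2}

We use the following standard facts of representation theory, see
\cite[Chapters I and VII]{Macdonald} and \cite{Howe}. Let $S_\nu(V)$ be the
irreducible representation of $GL(V)$ with highest weight $\nu$.
\begin{itemize}
\item[(R1)] Under $g\mapsto g^{\otimes N}$ the space $\mathcal H_\nu$ is a
multiple of $S_\nu(V)$. Its weights $(m_1,\dots,m_M)$ satisfy
$0\le m_a\le\nu_1$, $m_a+m_b\le\nu_1+\nu_2$ for $a\ne b$, and $\sum m_a=N$.
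\item[(R2)] The sum $\sum_{i<j}F^{(ij)}$ acts on $\mathcal H_\nu$ as the scalar
$c(\nu)=\sum_{(i,j)\in\nu}(j-i)$.
\item[(R3)] The restriction of $S_\nu(V_1\oplus V_2)$ to $GL(V_1)$ contains
$S_\mu(V_1)$ if $\mu\subseteq\nu$ has at most $\dim V_1$ rows and each column
of $\nu/\mu$ has at most $\dim V_2$ boxes.
\item[(R4)] $S_\nu(V)$ contains a nonzero vector fixed by the orthogonal group
if all rows of $\nu$ are even. For even $M$ it contains a nonzero vector fixed
by the symplectic group if all columns of $\nu$ are even.
\item[(R5)] $\bigwedge^N(V\otimes\C^r)=\bigoplus_\nu
S_\nu(V)\otimes S_{\nu'}(\C^r)$, where $\nu$ runs over the diagrams with $N$
boxes, at most $M$ rows and at most $r$ columns.
\end{itemize}

Let $J=I$ if $\eps=1$. If $\eps=-1$, let $M$ be even and let $J$ be block
diagonal with blocks
$\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. In both cases $J$
is real orthogonal and $J^t=\eps J$. By the normal forms for symmetric and skew
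symmetric matrices under unitary congruence \cite[Section 4.4]{HJ}, every unit
vector $B$ with $FB=\eps B$ has, in a suitable orthonormal basis of $V$, the
form
\begin{equation}\label{normalform}
   B=\Delta J=J\Delta,\qquad \Delta=\operatorname{diag}(b_1,\dots,b_M),\qquad
   b_a\ge0,\qquad \tr\Delta^2=1 .
\end{equation}
Such a change of basis preserves $\mathcal H_\nu$. Define
\[
   \mathfrak g:=\{X\in\C^{M\times M}:\ X=J\overline XJ^t\}.
\]
This is the algebra of real matrices for $\eps=1$, and the algebra of
quaternion matrices in complex form for $\eps=-1$. It has real dimension $M^2$,
it is closed under adjoints, and the trace is real on it. Choose a real basis
$Y_1,\dots,Y_{M^2}$ of $\mathfrak g$ with $\tr Y_kY_l^*=\delta_{kl}$ in which
every element is Hermitian or anti-Hermitian. It is also an orthonormal basis
of $\C^{M\times M}$ over $\C$. With independent uniform signs $\xi_k$ we set
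\begin{equation}\label{defY}
   Y:=\sum_k\xi_kY_k .
\end{equation}
This bounded random matrix has the covariance of the real or quaternion
Ginibre ensemble.

\begin{lemma}\label{lem:moments}
We have
\begin{equation}\label{YY}
   \E\,Y\otimes Y=|J\rangle\langle J|,\qquad \E\,Y\otimes Y^*=F,\qquad
   \E\,Y^2=\eps I,\qquad \E\,YY^*=MI .
\end{equation}
Moreover, for all complex $M\times M$ matrices $R$, $S$, $K$,
\begin{gather}
   \E\|RYS\|_2^2=\|R\|_2^2\|S\|_2^2,\qquad \E|\tr KY|^2=\|K\|_2^2,
        \label{mom1}\\
   \E\tr(KYKY)=\eps\,\E(\tr KY)^2 .\label{mom2}
\end{gather}
\end{lemma}

\begin{proof}
Since the $Y_k$ form an orthonormal basis of $\C^{M\times M}$,
\[
   \E\,Y_{ac}\overline{Y_{bd}}=\delta_{ab}\delta_{cd}.
\]
This gives \eqref{mom1} and the second and fourth identities in \eqref{YY}.
Substituting $Y=J\overline YJ^t$ in the second factor we find
\[
   \E\,Y_{ac}Y_{bd}=J_{ba}J_{dc}=J_{ab}J_{cd}.
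\]
This is the first identity in \eqref{YY}. Setting $b=c$ and summing gives
$\E Y^2=J^2=\eps I$. Finally,
\[
   \tr(KYKY)=\tr\big[(K\otimes K)(Y\otimes Y)F\big],\qquad
   (\tr KY)^2=\tr\big[(K\otimes K)(Y\otimes Y)\big],
\]
and $|J\rangle\langle J|F=\eps|J\rangle\langle J|$. This proves \eqref{mom2}.
\end{proof}

Put $X:=\Delta^{1/2}Y\Delta^{1/2}\in\mathfrak g$. Because
$\Delta^{1/2}J\Delta^{1/2}=B$, Lemma \ref{lem:moments} gives
$\E\,X\otimes X=P_B$, and hence
\begin{equation}\label{HLie}
   H_B=\E\sum_{i<j}X^{(i)}X^{(j)}
      =\tfrac12\,\E\big[d\pi(X)^2-d\pi(X^2)\big].
\end{equation}
In particular $H_B$ is the image of an element of the enveloping algebra of
$\mathfrak{gl}(V)$. It preserves $\mathcal H_\nu$ and has the same spectrum on
every copy of $S_\nu(V)$. We denote its largest eigenvalue there by
$\lambda_B(\nu)$.

Fix $T>0$. For $n\in\mathbb N$ let $h=T/n$, let $X_1,\dots,X_n$ be independent
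copies of $X$, and define
\begin{equation}\label{defG}
   G_n:=(I+\sqrt h\,X_n)\cdots(I+\sqrt h\,X_1)\in\mathfrak g .
\end{equation}
We always take $n$ so large that all factors are invertible.

\begin{proposition}\label{prop:rep}
For every $T>0$,
\[
   e^{T\lambda_B(\nu)}\le\liminf_{n\to\infty}
       \E\,\big\|G_n^{\otimes N}|_{\mathcal H_\nu}\big\| .
\]
\end{proposition}

\begin{proof}
Since $X$ is bounded and has the same law as $-X$, equation \eqref{HLie} gives
$\E(I+\sqrt h\,X)^{\otimes N}=I+hH_B+\bigO(h^2)$. By independence,
\[
   \E\,G_n^{\otimes N}=\big(I+hH_B+\bigO(h^2)\big)^n\longrightarrow e^{TH_B}
   \qquad\mbox{as }n\to\infty .
\]
Restrict to $\mathcal H_\nu$ and take norms.
\end{proof}

Let $\sigma_1\ge\dots\ge\sigma_M>0$ be the singular values of an invertible
matrix $g$, and write
\[
   D_\ell(g):=\sigma_1\cdots\sigma_\ell
      =\big\|\textstyle\bigwedge^\ell g\big\|,\qquad D_0(g):=1 .
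\]

\begin{lemma}\label{lem:dominance}
Let $r$ be as in Theorem \ref{thm:main}, and write $N/r=\ell+t$ with $\ell$ an
integer and $0\le t<1$. Then $N\le rM$, and for every invertible
$g\in\mathfrak g$,
\begin{equation}\label{dominance}
   \big\|g^{\otimes N}|_{\mathcal H_\nu}\big\|
      \le D_\ell(g)^{r(1-t)}D_{\ell+1}(g)^{rt}.
\end{equation}
The last factor is omitted if $t=0$.
\end{lemma}

\begin{proof}
By the singular value decomposition, the left side of \eqref{dominance} equals
$\prod_a\sigma_a^{m_a}$ for some weight $m$ of $\mathcal H_\nu$.

If $\eps=1$, then $0\le m_a\le r$ by (R1). If $\eps=-1$, then $g^*g$ commutes
with the antiunitary map $v\mapsto J\bar v$, whose square is $-I$. Hence
$\sigma_{2a-1}=\sigma_{2a}$, and we may replace both $m_{2a-1}$ and $m_{2a}$ by
their mean without changing the product. After this replacement (R1) again
gives $0\le m_a\le r$. In both cases $N=\sum m_a\le rM$.

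Let $m^*=(r,\dots,r,rt,0,\dots,0)$, with $\ell$ entries equal to $r$. The
partial sums $u_k=\sum_{a\le k}(m_a^*-m_a)$ are nonnegative, and $u_M=0$.
Therefore
\[
   \sum_a(m^*_a-m_a)\log\sigma_a
     =\sum_{k<M}u_k(\log\sigma_k-\log\sigma_{k+1})\ge0 ,
\]
which is \eqref{dominance}.
\end{proof}

\begin{remark}\label{rem:strategy}
We can now explain why the two mechanisms of the Introduction do not add up.
The comparison \eqref{dominance} holds for each realization of the random
matrices, and its right side depends on $\nu$ only through $N$ and $r$. What
remains is the growth rate of $\E D_\ell(G_n)^r$, which corresponds to the
rectangle with $\ell$ rows of length $r$. We will bound the instantaneous rate
by an affine function of a single number $\tau\in[0,1]$. The two endpoints
correspond to the two mechanisms, so the result is a maximum and not a sum.
\end{remark}

\section{Growth of volumes}\label{sec3}

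In this section we assume that all $b_a$ are positive, and that $r$ is a
positive integer with $r\ge2\eps$. Put $s:=r-\eps\ge1$ and
\begin{equation}\label{defphi}
   \varphi(x):=\max\Big\{s,\ \frac{x(M-x+s)}M\Big\},\qquad 0\le x\le M .
\end{equation}
The second entry exceeds the first by $(x-s)(M-x)/M$. Hence $\varphi$ is
constant for $x\le s$ and concave for $x\ge s$.

\begin{proposition}\label{prop:growth}
For every integer $0\le\ell\le M$ there is a constant $C$, independent of $T$,
such that
\[
   \limsup_{n\to\infty}\E\,D_\ell(G_n)^r\le C\,e^{r\varphi(\ell)T/2}.
\]
\end{proposition}

A direct estimate of each factor in \eqref{defG} is too weak for this purpose.
We first conjugate by a power of $\Delta$, which does not affect exponential
rates. For $0\le\theta\le1$ let
\begin{equation}\label{defZ}
   Z:=\Delta^{\frac12-\theta}X\Delta^{\theta-\frac12}
     =\Delta^{1-\theta}Y\Delta^\theta .
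\end{equation}

\subsection{One factor}

\begin{lemma}\label{lem:step}
Let $1\le\ell\le M$. As $h\to0$, uniformly over unit vectors of the form
$w=u_1\wedge\dots\wedge u_\ell$,
\[
   \E\,\big\|\textstyle\bigwedge^\ell(I+\sqrt h\,Z)\,w\big\|^r
    \le1+\dfrac{rh}2\max\big\{(1-\theta)\ell,\ \theta(M-\ell)+s\big\}
        +\bigO(h^{3/2}).
\]
\end{lemma}

\begin{proof}
We may take $u_1,\dots,u_\ell$ orthonormal. Let $U$ be the $M\times\ell$ matrix
with these columns, and put $Q=UU^*$, $Q^\perp=I-Q$ and $A=U^*ZU$. The number
$v=\|\bigwedge^\ell(I+\sqrt h\,Z)w\|$ satisfies
\[
   v^2=\det\big(I+\sqrt h\,(A+A^*)+h\,U^*Z^*ZU\big).
\]
Expand the logarithm and use
$\tr U^*Z^*ZU-\tr AA^*=\|Q^\perp ZQ\|_2^2$. This gives
\[
   \log v=\sqrt h\,\Re\tr A
      +\frac h2\big(\|Q^\perp ZQ\|_2^2-\Re\tr A^2\big)+\bigO(h^{3/2}).
\]
The error is uniform in $U$ because $Z$ is bounded. Since $\E A=0$, we obtain
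\begin{equation}\label{Ev}
   \E\,v^r=1+\frac{rh}2\,(I_1+I_2)+\bigO(h^{3/2}),
\end{equation}
where
\[
   I_1=\E\|Q^\perp ZQ\|_2^2,\qquad
   I_2=r\,\E(\Re\tr A)^2-\Re\E\tr A^2 .
\]
We estimate both terms by means of
\[
    \tau:=\tr Q\Delta^2\in[0,1].
\]

\smallskip\noindent
\textsc{The term $I_1$.} By \eqref{mom1},
\[
   I_1=\Big(\sum_aQ^\perp_{aa}\,b_a^{2-2\theta}\Big)
       \Big(\sum_aQ_{aa}\,b_a^{2\theta}\Big).
\]
By H\"older's inequality the first sum is at most
$(1-\tau)^{1-\theta}(M-\ell)^\theta$, and the second is at most
$\tau^\theta\ell^{1-\theta}$. The inequality between the arithmetic and
geometric means then yields
\begin{equation}\label{I1}
   I_1\le\big[\ell(1-\tau)\big]^{1-\theta}\big[(M-\ell)\tau\big]^\theta
      \le(1-\theta)\ell\,(1-\tau)+\theta(M-\ell)\,\tau .
\end{equation}

\smallskip\noindent
\textsc{The term $I_2$.} With $K=\Delta^\theta Q\Delta^{1-\theta}$ we have
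$\tr A=\tr KY$ and $\tr A^2=\tr(KYKY)$. Put $\eta=\Re\E(\tr KY)^2$. Then
\eqref{mom1} and \eqref{mom2} give
\[
   \eta\le\|K\|_2^2,\qquad
   \E(\Re\tr A)^2=\tfrac12\big(\|K\|_2^2+\eta\big),\qquad
   \Re\E\tr A^2=\eps\eta .
\]
As $r\ge2\eps$, it follows that
\[
   I_2=\frac r2\|K\|_2^2+\Big(\frac r2-\eps\Big)\eta\le s\|K\|_2^2 .
\]
Finally $\sum_c|Q_{ac}|^2=Q_{aa}$, and therefore
\[
   \|K\|_2^2=\sum_{a,c}|Q_{ac}|^2\,b_a^{2\theta}b_c^{2-2\theta}
     \le\sum_{a,c}|Q_{ac}|^2\big(\theta b_a^2+(1-\theta)b_c^2\big)=\tau .
\]

Together with \eqref{I1} this shows that
\[
   I_1+I_2\le(1-\tau)\,(1-\theta)\ell+\tau\,\big(\theta(M-\ell)+s\big).
\]
Inserting this bound into \eqref{Ev} proves the Lemma.
\end{proof}

\subsection{Proof of Proposition \ref{prop:growth}}

The case $\ell=0$ is trivial. If $1\le\ell\le s$, choose $\theta=0$. The
maximum in Lemma \ref{lem:step} is then $s=\varphi(\ell)$. If $\ell>s$, choose
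$\theta=(\ell-s)/M\in(0,1)$. The two entries of the maximum then coincide:
\[
   (1-\theta)\ell=\theta(M-\ell)+s=\frac{\ell(M-\ell+s)}M=\varphi(\ell).
\]

The matrix
$\widetilde G_n=\Delta^{\frac12-\theta}G_n\Delta^{\theta-\frac12}$ is a product
of $n$ independent copies of $I+\sqrt h\,Z$. Let $w$ be one of the standard
basis vectors of $\bigwedge^\ell V$. Its image under any number of factors is
again a nonzero decomposable vector. We may therefore apply Lemma
\ref{lem:step} to each factor, conditionally on the preceding ones, and obtain
\[
   \E\,\big\|\textstyle\bigwedge^\ell\widetilde G_n\,w\big\|^r
     \le\big(1+\tfrac12r\varphi(\ell)h+\bigO(h^{3/2})\big)^n
     \longrightarrow e^{r\varphi(\ell)T/2}.
\]
Moreover
\[
   D_\ell(G_n)\le C'D_\ell(\widetilde G_n)
      \le C'\sum_w\big\|\textstyle\bigwedge^\ell\widetilde G_n\,w\big\|,
\]
where the sum runs over the $\binom M\ell$ basis vectors and $C'$ depends only
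on $\Delta$, $\theta$ and $\ell$. The Proposition follows from Minkowski's
inequality. \qed

\section{Trial states}\label{sec4}

We begin with a comparison principle. Let $V=V_1\oplus V_2$ and
$B\in V_1\otimes V_1$. Formula \eqref{HLie}, with $X$ constructed on $V_1$,
shows that $H_B$ acts through $\mathfrak{gl}(V_1)$. Hence
\begin{equation}\label{branch}
    \lambda_B(\nu)\ge\lambda_B(\mu)
\end{equation}
for every $\mu$ as in (R3), where the right side is computed on $S_\mu(V_1)$.

\subsection{Pairs in one or two orbitals}

\begin{lemma}\label{lem:local}
For $M\ge2$ and every $\nu$ with at most $M$ rows,
\[
   \lambda_1(\nu,M)\ge\tfrac12\nu_1(\nu_1-1),\qquad
   \lambda_{-1}(\nu,M)\ge\tfrac12\nu_2(\nu_1+1).
\]
\end{lemma}

\begin{proof}
Apply \eqref{branch} first with $V_1=\C$ and $\mu=(\nu_1)$. Then $P_B=I$ on
$V_1\otimes V_1$, and $\lambda_B(\mu)=\binom{\nu_1}2$. Next take $V_1=\C^2$,
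$\mu=(\nu_1,\nu_2)$, and let $B$ span $\bigwedge^2V_1$. Then
$P_B=\frac12(I-F)$ on $V_1\otimes V_1$. Since
$c(\mu)=\binom{\nu_1}2+\binom{\nu_2}2-\nu_2$, (R2) gives
\[
   \lambda_B(\mu)=\frac12\Big[\binom{\nu_1+\nu_2}2-c(\mu)\Big]
     =\frac12\nu_2(\nu_1+1). \qedhere
\]
\end{proof}

\subsection{Pairs spread over all orbitals}

\begin{lemma}\label{lem:flat}
Suppose that $\eps=1$ and all rows of $\nu$ are even, or that $\eps=-1$ and
both $M$ and all columns of $\nu$ are even. Then
\begin{equation}\label{flat}
   \lambda_\eps(\nu,M)\ge\frac N2+\frac{2c(\nu)-\eps N}{2M}.
\end{equation}
\end{lemma}

\begin{proof}
Take $B=J/\sqrt M$, and let $\sum'$ denote the sum over the anti-Hermitian
elements of the basis $(Y_k)$. They span the Lie algebra of the compact
orthogonal or symplectic group. By \eqref{YY},
\[
   |J\rangle\langle J|-F=2{\sum}'\,Y_k\otimes Y_k,\qquad
   (\eps-M)I=2{\sum}'\,Y_k^2 .
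\]
Summing the first identity over all ordered pairs of particles, and using the
second, we find
\[
   2MH_B=\sum_{i\ne j}F^{(ij)}+(M-\eps)N+2{\sum}'\,d\pi(Y_k)^2 .
\]
The last term annihilates the invariant vector provided by (R4). The Lemma
now follows from (R2).
\end{proof}

\begin{corollary}\label{cor:lower}
For every $\nu$ we have $\lambda(\nu)\ge\max\{\kappa(\nu),p(\nu)\}$.
\end{corollary}

\begin{proof}
The bound by $\kappa(\nu)$ is Lemma \ref{lem:local}. Let $\mu$ be obtained from
$\nu$ by deleting the last box of every odd row. Apply \eqref{branch} with
$\dim V_2=N$, apply Lemma \ref{lem:flat} to $\mu$, and let
$\dim V_1\to\infty$. This gives
$\lambda(\nu)\ge|\mu|/2=\sum_i\lfloor\nu_i/2\rfloor$. The same argument with
columns and $\eps=-1$ gives $\lambda(\nu)\ge\sum_j\lfloor\nu_j'/2\rfloor$.
\end{proof}

\section{Proof of the main results}\label{sec5}

\subsection{The bound for all diagrams}

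\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\eps=1$ and $r=1$, then $\mathcal H_\nu=\bigwedge^NV$ and
$\lambda_1(\nu,M)=0$. In all other cases $r\ge2\eps$, as required in Section
\ref{sec3}.

Since $\lambda_B(\nu)$ is continuous in $B$, it suffices to bound it when all
$b_a$ in \eqref{normalform} are positive. Write $N/r=\ell+t$ as in Lemma
\ref{lem:dominance}. Proposition \ref{prop:rep}, Lemma \ref{lem:dominance},
H\"older's inequality and Proposition \ref{prop:growth} give
\begin{align*}
   e^{T\lambda_B(\nu)}
   &\le\liminf_{n\to\infty}\big(\E D_\ell(G_n)^r\big)^{1-t}
           \big(\E D_{\ell+1}(G_n)^r\big)^{t}\\
   &\le C\exp\Big(\frac{rT}2\big[(1-t)\varphi(\ell)
           +t\varphi(\ell+1)\big]\Big),
\end{align*}
with $C$ independent of $T$. As before, the terms with $\ell+1$ are absent if
$t=0$. Because $s$ is an integer, the interval $[\ell,\ell+1]$ lies on one side
of $s$, and $\varphi$ is concave on it. Letting $T\to\infty$ we conclude that
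\[
   \lambda_B(\nu)\le\frac r2\,\varphi\Big(\frac Nr\Big)=L_\eps(r,N,M).
\]

Now let $\nu$ be the rectangle with $\ell$ rows of length $r$, with the stated
parity. Lemma \ref{lem:local} shows that
$\lambda_\eps(\nu,M)\ge\frac12r(r-\eps)$. Since $2c(\nu)=N(r-\ell)$, Lemma
\ref{lem:flat} shows that
\[
   \lambda_\eps(\nu,M)\ge\frac N{2M}(M-\ell+r-\eps).
\]
These are the two entries in \eqref{defL}, and so equality holds.
\end{proof}

\subsection{The two corollaries}

\begin{proof}[Proof of Corollary \ref{cor:fermions}]
By (R5) and \eqref{HLie}, the maximum of $\|\gamma_\Psi\|$ is the maximum of
$\lambda_\eps(\nu,M)$ over $\eps=\pm1$ and over the diagrams with $N$ boxes, at
most $M$ rows and $\nu_1\le r$. Since $L_1\le L_{-1}$, Theorem \ref{thm:main}
gives \eqref{fermionbound}.

If $N/r$ is an even integer, the rectangle gives equality. If
$2r\le N\le r(r+1)$, the right side of \eqref{fermionbound} is $r(r+1)/2$ by
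\eqref{Lfree}. By Lemma \ref{lem:local} it is attained for any admissible
diagram with $\nu_1=\nu_2=r$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:free}]
Put $r=\lceil(\nu_1+\nu_2)/2\rceil\le\nu_1$. By monotonicity in $M$, the
supremum defining $\lambda(\nu)$ may be taken over even $M$. Theorem
\ref{thm:main} and \eqref{Lfree} then give
\begin{equation}\label{upperfree}
   2\lambda(\nu)\le\max\{N,\ \nu_1(\nu_1-1),\ r(r+1)\}.
\end{equation}
The right side is at most $\max\{N,\nu_1^2\}+\nu_1$. In the other direction,
$2\kappa(\nu)\ge\nu_1^2-\nu_1$. Also $2p(\nu)\ge N-\nu_1$, because $\nu$ has at
most $\nu_1$ odd columns. Corollary \ref{cor:lower} completes the proof of
\eqref{asympt}.

If $\nu_2=\nu_1$, then $r(r+1)=2\kappa(\nu)$. If $\nu_2\le\nu_1-2$, then
$r\le\nu_1-1$, and $r(r+1)\le\nu_1(\nu_1-1)\le2\kappa(\nu)$. In both cases
\eqref{upperfree} and Corollary \ref{cor:lower} give \eqref{twosided}.

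Statement (b) is immediate from \eqref{twosided}. Under the hypothesis of (a)
the difference $\nu_1-\nu_2$ is even and $p(\nu)=N/2$, so the two sides of
\eqref{twosided} agree.
\end{proof}

\subsection{A parity effect}\label{sec5.3}

We end with the example announced in Remark \ref{rem:scope}.

\begin{proposition}
Let $\nu$ consist of one row of length $5$ and eight rows of length $2$. Then
$\kappa(\nu)=p(\nu)=10$, whereas $10<\lambda(\nu)\le21/2$.
\end{proposition}

\begin{proof}
The values of $\kappa$ and $p$ follow from their definitions, and the upper
bound is \eqref{twosided}. For the lower bound we use (R5) with $r=5$ and with
orbitals $e_0,e_1,\dots,e_m$. Let $f^*_{a,c}$ create a fermion in the orbital
$e_a$ with internal state $c$. For $1\le c<d\le5$ put
\[
   R_{cd}^*=f^*_{0,c}f^*_{0,d},\qquad
   A^*_{cd}=\frac1{\sqrt m}\sum_{a=1}^mf^*_{a,c}f^*_{a,d}.
\]
For $B=\sqrt{1-\delta}\,e_0\otimes e_0
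+\sqrt{\delta/m}\,\sum_{a\ge1}e_a\otimes e_a$ the pair operator is
\begin{align*}
   H&=\sum_{c<d}\big(\sqrt{1-\delta}\,R_{cd}+\sqrt\delta\,A_{cd}\big)^*
          \big(\sqrt{1-\delta}\,R_{cd}+\sqrt\delta\,A_{cd}\big)\\
    &=(1-\delta)H_0+\delta H_1+\sqrt{\delta(1-\delta)}\,(W+W^*).
\end{align*}
Here $H_0=\binom{n_0}2$, with $n_0$ the occupation number of $e_0$, while
$H_1=\sum A_{cd}^*A_{cd}$ and $W=\sum A^*_{cd}R_{cd}$. All three operators
commute with the action of $GL(5)$ on the internal states, so they preserve the
summands in (R5).

Let $\chi$ be a unit vector of $16$ fermions in the orbitals $e_1,\dots,e_m$
whose diagram has eight rows of length $2$ and which is invariant under the
orthogonal group. By the proof of Lemma \ref{lem:flat},
$H_1\chi=8(1-7/m)\chi$. Set
\[
   \psi_0=f^*_{0,1}\cdots f^*_{0,5}\,\chi,\qquad \psi_1=W\psi_0 .
\]
Filling $e_0$ multiplies the representation of $GL(5)$ by the determinant, so
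both vectors have symmetry $\nu$. They have $n_0=5$ and $n_0=3$, respectively.
Hence $H_0\psi_0=10\psi_0$ and $H_0\psi_1=3\psi_1$.

Let $N_c$ count the particles with internal state $c$ in $e_1,\dots,e_m$. Then
$[A_{cd},A^*_{cd}]=1-(N_c+N_d)/m$, and so
\[
   \|\psi_1\|^2=\sum_{c<d}\|A^*_{cd}\chi\|^2=10+8+\bigO(1/m).
\]
For $\psi=\psi_0+\frac17\sqrt\delta\,\psi_1$ and fixed $m$ we find, as
$\delta\to0$,
\[
   \langle\psi,(H-10)\psi\rangle
     =\delta\Big(8\Big(1-\frac7m\Big)-10+\frac17\|\psi_1\|^2\Big)
        +\bigO(\delta^2).
\]
The coefficient of $\delta$ tends to $4/7$ as $m\to\infty$. The left side is
therefore positive for large $m$ and small $\delta$, which proves
$\lambda(\nu)>10$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} M. Altunbulak and A. Klyachko, The Pauli principle revisited,
\emph{Comm. Math. Phys.} \textbf{282} (2008), 287--322.

\bibitem{Bouchaud} J.-P. Bouchaud, A. Georges, D. Hansel, P. Le Doussal and
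J.-M. Maillard, Rigorous bounds and the replica method for products of random
matrices, \emph{J. Phys. A} \textbf{19} (1986), L1145--L1152.

\bibitem{Christiansen} M. R. Christiansen, Hilbert--Schmidt estimates for
fermionic 2-body operators, \emph{Comm. Math. Phys.} \textbf{405} (2024),
article 18.

\bibitem{Coleman} A. J. Coleman, Structure of fermion density matrices. II.
Antisymmetrized geminal powers, \emph{J. Math. Phys.} \textbf{6} (1965),
1425--1431.

\bibitem{HJ} R. A. Horn and C. R. Johnson, \emph{Matrix Analysis}, 2nd ed.,
Cambridge University Press, 2013.

\bibitem{Howe} R. Howe, Perspectives on invariant theory: Schur duality,
multiplicity-free actions and beyond, in \emph{The Schur Lectures (1992)},
Israel Math. Conf. Proc. \textbf{8} (1995), 1--182.

\bibitem{Hubbard} J. Hubbard, Calculation of partition functions,
\emph{Phys. Rev. Lett.} \textbf{3} (1959), 77--78.

\bibitem{Lee} D. Lee, Spectral convexity for attractive $SU(2N)$ fermions,
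\emph{Phys. Rev. Lett.} \textbf{98} (2007), 182501.

\bibitem{LM} E. Lieb and D. Mattis, Theory of ferromagnetism and the ordering
of electronic energy levels, \emph{Phys. Rev.} \textbf{125} (1962), 164--172.

\bibitem{Macdonald} I. G. Macdonald, \emph{Symmetric Functions and Hall
Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{Newman} C. M. Newman, The distribution of Lyapunov exponents: exact
results for random matrices, \emph{Comm. Math. Phys.} \textbf{103} (1986),
121--126.

\bibitem{PO} O. Penrose and L. Onsager, Bose--Einstein condensation and liquid
helium, \emph{Phys. Rev.} \textbf{104} (1956), 576--584.

\bibitem{Reuvers} R. Reuvers, Minimal output entropy for the channels that add
or remove a box of a Young diagram, and a Pauli principle for every permutation
symmetry, preprint (2026), arXiv:2609.33498.

\bibitem{Sasaki} F. Sasaki, Eigenvalues of fermion density matrices,
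\emph{Phys. Rev.} \textbf{138} (1965), B1338--B1342.

\bibitem{Yang} C. N. Yang, Concept of off-diagonal long-range order and the
quantum phases of liquid He and of superconductors, \emph{Rev. Mod. Phys.}
\textbf{34} (1962), 694--704.

\bibitem{deFinetti} \emph{A quantitative de Finetti theorem for fermion pairs},
preprint (2026), arXiv:2612.22877.

\end{thebibliography}

\end{document}
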